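\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\renewcommand{\H}{{\rm H}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
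\DeclareMathOperator{\sdim}{sdim}

\title{Local cohomology of $F$-pure rings via Fedder's colon ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S/I$ be an $F$-pure quotient of an $F$-finite regular local ring. We give a short proof of the theorem of De Stefani, Grifo and N\'u\~nez-Betancourt that the primes associated to $\H^i_I(S)$, and to its simple $F$-module factors, are compatible. It rests on one observation: the ideal $(I^{[q]}:I)$ kills the cokernel of $\Ext^i_S(S/I,S)\to\Ext^i_S(S/I^{[q]},S)$. The same argument yields their vanishing theorem and their formula for Lyubeznik numbers, and identifies the Lyubeznik numbers of a graded $F$-pure ring with graded Betti numbers.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a regular local ring of characteristic $p>0$, and let $R=S/I$. Although the module $\H^i_I(S)$ is seldom finitely generated, it is built from the finitely generated module $\Ext^i_S(R,S)$ by iterating the Frobenius functor. This accounts for the finiteness of its associated primes and Bass numbers \cite{HS,LyuF}. When $R$ is $F$-pure, De Stefani, Grifo and N\'u\~nez-Betancourt showed that these primes are compatible, that is, stable under the Cartier algebra $\bigoplus_e\cC_e(R)$ \cite[Theorem 3.11]{DGN}. Our main goal is to give a short proof of their theorem, in the following form.

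\begin{theoremx}[Theorem \ref{ThmCompatible}]\label{MainA}
Let $S$ be an $F$-finite regular local ring, and suppose that $R=S/I$ is $F$-pure. Let $\N$ be a subquotient of $\H^i_I(S)$ as an $F^c$-module, for some $c\geq 1$. If $P\in\Ass_S(\N)$, then $\phi(P/I)\subseteq P/I$ for all $e$ and all $\phi\in\cC_e(R)$.
\end{theoremx}

This covers $\H^i_I(S)$ itself and all of its simple factors. The proof in \cite{DGN} passes to the completion, filters the local cohomology of $R$ at its maximal ideal $\m$ by a theorem of Lyubeznik \cite{LyuF}, and extends Ma's anti-nilpotency theorem \cite{Ma}. It then applies Matlis duality, descends from the completion, and localizes. The closest later work that we know is by De Stefani, Ma and Varbaro \cite{DSMV}, who prove that the annihilators of $F$-stable submodules, and of certain $F$-stable subquotients, of $\H^j_\m(R)$ are compatible. Results about $\H^j_\m(R)$ reach the factors of $\H^i_I(S)$ through completion, duality and Lyubeznik's correspondence.

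We work directly inside $\H^i_I(S)$ and need none of these steps. Our inputs are the flatness of Frobenius and Fedder's description of $\cC_e(R)$. For $q=p^e$ and $u\in(I^{[q]}:I)$, multiplication by $u$ on $S/I^{[q]}$ factors as
\[
S/I^{[q]}\longrightarrow S/I\xrightarrow{\ u\ }S/I^{[q]}.
\]
Hence $u$ carries the $e$-th Frobenius pullback of $\Ext^i_S(R,S)$ back into the image of $\Ext^i_S(R,S)$. This property passes to subquotients, and taking annihilators turns it into Fedder's condition for compatibility.

The same factorization gives the other main results of \cite{DGN}. If $S$ has dimension $n$ and residue field $k$, these concern the Lyubeznik numbers \cite{LyuD}
\[
\lambda_{i,j}(R)=\dim_k\Ext^i_S\big(k,\H^{n-j}_I(S)\big).
\]
The first one involves the splitting dimension $\sdim(R)$ of Aberbach and Enescu \cite{AE}.

\begin{theoremx}[Theorem \ref{ThmVanishing}]\label{MainB}
Let $S$ be an $F$-finite regular local ring, and suppose that $R=S/I$ is $F$-pure. Then $\lambda_{i,j}(R)=0$ if $i<\sdim(R)$ or $j<\min\{\sdim(R)+1,\dim(R)\}$.
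\end{theoremx}

The next formula is due to Yanagawa for Stanley--Reisner rings \cite{Yan}. For standard graded $F$-pure rings, it is deduced in \cite[Theorem 4.5]{DGN} from W.~Zhang's description of $\lambda_{i,j}$ as the stable rank of a Frobenius action \cite{WZ}. We read it off a minimal free resolution instead. This works for any positive grading, and also gives the second equality below.

\begin{theoremx}[Theorem \ref{ThmFormula}]\label{MainC}
Let $k$ be a field of characteristic $p>0$, let $S=k[x_1,\ldots,x_n]$ be positively graded, and let $I$ be a homogeneous ideal such that $R=S/I$ is $F$-pure. If $M=\Ext^{n-j}_S(R,S)$, then
\[
\lambda_{i,j}(R)=\dim_k\Ext^{n-i}_S(M,S)_0=\dim_k\Tor^S_{n-i}(k,M)_0 .
\]
\end{theoremx}

Finally, Theorem \ref{MainC} and Serre duality give the Lyubeznik table of a globally $F$-split Cohen--Macaulay projective variety (Theorem \ref{ThmProjective}). Remarks \ref{RemFactors}, \ref{RemVanishing} and \ref{RemProjective} compare our statements with those of \cite{DGN}, and explain the places where the latter need a small correction.

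Several ingredients are borrowed. The map $u\colon S/I\to S/I^{[q]}$ is familiar from the study of Frobenius actions on injective hulls \cite{Bli}. The colon ideal test for compatibility comes from \cite{Fed}; see also \cite{Sch,Sha}. Intersecting a root with an $F$-submodule is a device of Lyubeznik \cite{LyuF}, and computing Bass numbers along Frobenius pullbacks goes back to Huneke and Sharp \cite{HS}. What we add is the use of the factorization above to control subquotients and free resolutions.

\section{Compatibility of associated primes of local cohomology modules}

\subsection{Background on $F$-modules and Cartier maps}

Throughout, $S$ is either a regular local ring or a polynomial ring over a field, of characteristic $p>0$. We fix a proper ideal $I\subseteq S$, and write $R=S/I$ and $q=p^e$.

Let $\cF^e$ denote base change along the $e$-th iterate of the Frobenius map of $S$, so that $\cF^e(S/J)=S/J^{[q]}$. Frobenius is flat \cite{Kunz}. Hence $\cF^e$ commutes with images, quotients, finite intersections of submodules, and the torsion functors $\H^0_P$. For the same reason, every finitely generated module $N$ satisfies
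\begin{equation}\label{EqFlat}
\Ann_S(\cF^eN)=(\Ann_S N)^{[q]}\qquad\text{and}\qquad \cF^e\Ext^a_S(N,S)\cong\Ext^a_S(\cF^eN,S),
\end{equation}
where the isomorphism is natural in $N$.

Let $M=\Ext^i_S(R,S)$. The surjection $S/I^{[q]}\to S/I$ induces a map
\[
\beta_e\colon M\longrightarrow \Ext^i_S(S/I^{[q]},S)=\cF^eM .
\]
Since the ideals $I^{[q]}$ are cofinal with the powers of $I$, we have
\begin{equation}\label{EqLimit}
\H^i_I(S)=\varinjlim\big(M\xrightarrow{\ \beta_1\ }\cF M\xrightarrow{\ \cF\beta_1\ }\cF^2M\longrightarrow\cdots\big).
\end{equation}
Applying $\cF^e$ shifts this system, and so identifies $\cF^e\H^i_I(S)$ with $\H^i_I(S)$. This is the natural $F$-module structure of $\H^i_I(S)$ \cite{LyuF}. A submodule $\M\subseteq \H^i_I(S)$ is an \emph{$F^c$-submodule} if $\cF^c\M=\M$ under this identification.

For $e\geq0$, let $\cC_e(R)$ be the set of additive maps $\phi\colon R\to R$ such that $\phi(r^qr')=r\phi(r')$ for all $r,r'\in R$. An ideal of $R$ is \emph{compatible} if it is stable under $\cC_e(R)$ for every $e$. If $R$ is $F$-finite and $F$-pure, then its Frobenius map splits, so each $\cC_e(R)$ contains a map $\sigma$ with $\sigma(1)=1$.

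\begin{thm}[{Fedder \cite[Lemma 1.6 and Theorem 1.12]{Fed}}]\label{ThmFedder}
Let $(S,\n)$ be a regular local ring.
\begin{enumerate}
\item If $S$ is $F$-finite, then every map in $\cC_e(R)$ is induced by $x\mapsto\Phi(ux)$, for some $\Phi\in\cC_e(S)$ and some $u\in(I^{[q]}:I)$.
\item The ring $R$ is $F$-pure if and only if $(I^{[p]}:I)\not\subseteq\n^{[p]}$.
\end{enumerate}
\end{thm}

Part (2) does not require $F$-finiteness, and is used only in Section \ref{SecFormula}.

\subsection{The factorization and the compatibility theorem}

We begin with a standard consequence of Fedder's result.

\begin{lemma}\label{LemTest}
Suppose that $S$ is local and $F$-finite, and that $R$ is $F$-pure. Let $J\supseteq I$ be an ideal such that $(I^{[q]}:I)J\subseteq J^{[q]}$ for infinitely many $q$. Then $J/I$ is radical and compatible.
\end{lemma}

\begin{proof}
For each such $q=p^e$, Theorem \ref{ThmFedder}(1) shows that $J/I$ is stable under $\cC_e(R)$, because $\Phi(uJ)\subseteq\Phi(J^{[q]})\subseteq J$. Now let $e\geq 0$ be arbitrary, let $\phi\in\cC_e(R)$, and let $r\in\sqrt{J/I}$. Choose $e'$ such that $r^{p^{e'}}\in J/I$ and $J/I$ is stable under $\cC_{e+e'}(R)$. If $\sigma\in\cC_{e'}(R)$ sends $1$ to $1$, then
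\[
\phi(r)=(\phi\circ\sigma)\big(r^{p^{e'}}\big)\in J/I .
\]
Thus $J/I$ is compatible, and the case $\phi=\mathrm{id}$ shows that it is radical.
\end{proof}

The next lemma drives the rest of the paper.

\begin{lemma}\label{LemKey}
Let $M=\Ext^i_S(R,S)$ and $u\in(I^{[q]}:I)$. There is an $S$-linear map $\gamma\colon\cF^eM\to M$ such that $\beta_e\circ\gamma$ is multiplication by $u$ on $\cF^eM$.
\end{lemma}

\begin{proof}
The composition $S/I^{[q]}\to S/I\xrightarrow{u}S/I^{[q]}$ is multiplication by $u$. Apply $\Ext^i_S(-,S)$.
\end{proof}

\begin{thm}\label{ThmCompatible}
Suppose that $S$ is local and $F$-finite, and that $R$ is $F$-pure. Let $\M'\subseteq\M$ be $F^c$-submodules of $\H^i_I(S)$, and let $P\in\Ass_S(\M/\M')$. Then $P/I$ is a compatible ideal of $R$.
\end{thm}

\begin{proof}
Let $L$ be the image of $M=\Ext^i_S(R,S)$ in $\H^i_I(S)$. Then $\cF^eL$ is the image of $\cF^eM$, so these modules form an increasing chain with union $\H^i_I(S)$ by \eqref{EqLimit}. Set
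\[
N_e=\H^0_P\left(\frac{\cF^eL\cap\M}{\cF^eL\cap\M'}\right)\subseteq\M/\M'
\qquad\text{and}\qquad J=\Ann_S(N_0).
\]
The module $N_0$ is finitely generated, so $J$ contains a power of $P$. It also contains $I$, since $IM=0$.

Let $e$ be a multiple of $c$. Then $\cF^e\M=\M$ and $\cF^e\M'=\M'$, so flatness gives $N_e\cong\cF^eN_0$, and hence $\Ann_S(N_e)=J^{[q]}$. If $u\in(I^{[q]}:I)$, then $u\,\cF^eL\subseteq L$ by Lemma \ref{LemKey}, and therefore $uN_e\subseteq N_0$. It follows that $uJ$ kills $N_e$, that is,
\[
(I^{[q]}:I)\,J\subseteq J^{[q]}.
\]
By Lemma \ref{LemTest}, the ideal $J/I$ is radical and compatible. In particular, $P\subseteq J$. On the other hand, an element of $\M/\M'$ with annihilator $P$ lies in $N_e$ for $e\gg0$, which gives $J^{[q]}\subseteq P$. Hence $J=P$.
\end{proof}

\begin{remark}\label{RemFactors}
Theorem 3.11 of \cite{DGN} is phrased in terms of the primes associated to roots of the simple factors of $\H^i_I(S)$. A root embeds in the module that it generates, so these primes are covered by Theorem \ref{ThmCompatible}. Here the factors are those of the natural structure, as in the introduction of \cite{DGN}. The auxiliary actions $fF^e$ in Section 3 of that paper cannot be used to define them. Indeed, for $R=\mathbb F_2[[x]]$, the map $xF$ splits and fixes the socle of $\H^1_{(x)}(R)$, but $(x)$ is not compatible.
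\end{remark}

\section{Vanishing of Lyubeznik numbers}

We first record a description of $\lambda_{i,j}(R)$ that holds in both the local and the graded case. Let $n=\dim(S)$, let $k$ be the residue field, and let $G_\bullet$ be the minimal free resolution of $M=\Ext^{n-j}_S(R,S)$. By flatness, $\cF^eG_\bullet$ is the minimal free resolution of $\cF^eM$. Its matrices are those of $G_\bullet$, with every entry raised to the power $q$. The self-duality of the Koszul resolution of $k$ and \eqref{EqLimit} give
\begin{equation}\label{EqTor}
\Ext^i_S\big(k,\H^{n-j}_I(S)\big)\cong\Tor^S_{n-i}\big(k,\H^{n-j}_I(S)\big)\cong\varinjlim_e\ k\otimes_S\cF^eG_{n-i}.
\end{equation}

For the rest of this section, $S$ is local and $F$-finite, and $(R,\m)$ is $F$-pure. The \emph{splitting prime} $\cP(R)$ consists of the elements $r$ such that $\phi(r)\in\m$ for all $e\geq1$ and all $\phi\in\cC_e(R)$. It is a prime ideal \cite{AE}, and by definition it contains every proper compatible ideal. Let $Q$ be its preimage in $S$, and let $s=\sdim(R)=\dim(S/Q)$. Then $S_Q$ is regular of dimension $n-s$.

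The following lemma takes the place of \cite[Proposition 2.4]{DGN}.

\begin{lemma}\label{LemSupport}
Let $N$ be either $M=\Ext^{n-j}_S(R,S)$ or $\Ext^a_S(M,S)$. If $N\neq0$, then $N_Q\neq0$.
\end{lemma}

\begin{proof}
For $u\in(I^{[q]}:I)$, multiplication by $u$ on $\cF^eN$ factors through $N$. This is Lemma \ref{LemKey} for $N=M$, and the other case follows by applying $\Ext^a_S(-,S)$. Hence the ideal $J=\Ann_S(N)\supseteq I$ satisfies $uJ\subseteq\Ann_S(\cF^eN)=J^{[q]}$. By Lemma \ref{LemTest}, $J/I$ is a proper compatible ideal, so $J\subseteq Q$.
\end{proof}

\begin{thm}\label{ThmVanishing}
We have $\lambda_{i,j}(R)=0$ for $i<s$. If $R$ satisfies Serre's condition $(S_\ell)$, then also $\lambda_{i,j}(R)=0$ for $j<\min\{s+\ell,\dim(R)\}$. The latter always applies with $\ell=1$, since $R$ is reduced.
\end{thm}

\begin{proof}
For $a>n-s$ we have $\Ext^a_S(M,S)_Q=0$, and so $\Ext^a_S(M,S)=0$ by Lemma \ref{LemSupport}. Thus $G_a=0$ for $a>n-s$, and the first claim follows from \eqref{EqTor}.

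Now suppose that $j<\dim(R)$ and $\lambda_{i,j}(R)\neq0$. Then $M$ and $\Ext^{n-\dim(R)}_S(R,S)$ are both nonzero, and they remain nonzero at $Q$ by Lemma \ref{LemSupport}. Hence $R_Q$ is not Cohen--Macaulay, and $(S_\ell)$ forces $\depth(R_Q)\geq\ell$. By the Auslander--Buchsbaum formula,
\[
n-j\leq\pd_{S_Q}(R_Q)=n-s-\depth(R_Q)\leq n-s-\ell .\qedhere
\]
\end{proof}

\begin{remark}\label{RemVanishing}
In \cite[Theorem 2.6]{DGN}, vanishing is stated for all $j<s+1$. This differs from Theorem \ref{ThmVanishing} only when $j=s=\dim(R)$. In that case $\lambda_{i,s}(R)=0$ for $i<s$ by the theorem, and for $i>s$ by \cite[4.4]{LyuD}. The remaining number $\lambda_{s,s}(R)$ must be excluded, since it is nonzero \cite[4.4]{LyuD}.
\end{remark}

\section{Lyubeznik numbers of graded $F$-pure rings as Betti numbers}\label{SecFormula}

Let $k$ be any field of characteristic $p>0$, and let $S=k[x_1,\ldots,x_n]$, with variables of positive degree and $\n=(x_1,\ldots,x_n)$. For a graded module $N$, we grade $\cF^eN$ by $\deg(x\otimes y)=\deg(x)+q\deg(y)$. When $I$ is homogeneous, the maps $\beta_e$ preserve degrees.

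\begin{thm}\label{ThmFormula}
Suppose that $I$ is homogeneous and that $R$ is $F$-pure, and let $M=\Ext^{n-j}_S(R,S)$. Then
\[
\lambda_{i,j}(R)=\dim_k\Ext^{n-i}_S(M,S)_0=\dim_k\Tor^S_{n-i}(k,M)_0 .
\]
\end{thm}

\begin{proof}
By Theorem \ref{ThmFedder}(2), applied to $S_\n$, there is $u\in(I^{[p]}:I)$ with $u\notin\n^{[p]}$. Let $G_\bullet$ be the minimal graded free resolution of $M$. Lift $\beta_1$ to a degree-preserving chain map $B\colon G_\bullet\to\cF G_\bullet$, and lift the map $\gamma$ of Lemma \ref{LemKey} to a chain map $C\colon\cF G_\bullet\to G_\bullet$. Then $BC$ is homotopic to multiplication by $u$. The differentials of $\cF G_\bullet$ have entries in $\n^{[p]}$, so for every $a$ we obtain a congruence of square matrices
\[
B_aC_a\equiv u\cdot\mathrm{Id}\pmod{\n^{[p]}}.
\]
If $v$ is a row vector over $k$ with $vB_a=0$, then $uv\equiv0$, and so $v=0$. Thus \emph{the rows of $B_a$ are linearly independent over $k$}.

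Let $\delta_1,\ldots,\delta_r$ be the degrees of a homogeneous basis of $G_a$. The $(\mu,\nu)$ entry of $B_a$ has degree $\delta_\nu-p\delta_\mu$. If the largest $\delta_\mu$ were positive, row $\mu$ would vanish. Hence $\delta_\mu\leq0$ for all $\mu$. A row with $\delta_\mu=0$ therefore has constants in the columns with $\delta_\nu=0$, and zeros elsewhere. So the square block $A$ of $B_a$ given by $\delta_\mu=\delta_\nu=0$ is an invertible matrix over $k$. Its size is $b_a=\dim_k\Tor_a^S(k,M)_0$.

We now compute the limit in \eqref{EqTor} one degree at a time, with $a=n-i$. The space $k\otimes_S\cF^eG_a$ has a basis in degrees $q\delta_1,\ldots,q\delta_r$, so in any fixed nonzero degree it vanishes for $e\gg0$. In degree zero it has dimension $b_a$, and the transition map is obtained by raising the entries of $A$ to the power $q$. This map has determinant $\det(A)^q\neq0$. Hence $\lambda_{i,j}(R)=b_{n-i}$.

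Finally, every $\Hom_S(G_a,S)$ is generated in nonnegative degrees, and its degree zero part has dimension $b_a$. By minimality, the differentials of $\Hom_S(G_\bullet,S)$ vanish in degree zero. Therefore $\dim_k\Ext^a_S(M,S)_0=b_a$.
\end{proof}

\begin{remark}
The inequalities $\delta_\mu\leq0$ are a form of a vanishing statement that Dao, Ma and Varbaro use to bound the regularity of $\Ext$ modules \cite{DMV}. The concentration of the limit in a single degree is a known feature of graded $F$-modules \cite{YZ}.
\end{remark}

\section{Lyubeznik numbers of globally $F$-split varieties}

Let $X$ be a projective variety, that is, a geometrically reduced projective scheme, over a field $k$ of characteristic $p>0$. The numbers $\lambda_{i,j}(X)$ are the Lyubeznik numbers of a homogeneous coordinate ring of $X$. They are independent of the embedding \cite{WZ}. We write $h^a=\dim_k\H^a(X,\OO_X)$, so that $h^0$ is the number of connected components of $X\times_k\overline{k}$.

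\begin{thm}\label{ThmProjective}
Suppose that $X$ is globally $F$-split, Cohen--Macaulay and equidimensional of dimension $d\geq1$. Then $\lambda_{0,1}(X)=h^0-1$, $\lambda_{d+1,d+1}(X)=h^0$, and
\[
\lambda_{0,j}(X)=h^{j-1},\qquad \lambda_{j,d+1}(X)=h^{d+1-j}\qquad\text{for }2\leq j\leq d .
\]
The remaining Lyubeznik numbers of $X$ are zero.
\end{thm}

\begin{proof}
We may assume that $k$ is $F$-finite. Indeed, $X$ descends to a finitely generated subfield, the splitting descends by means of a linear retraction of $k$ onto that subfield, and the numbers involved are unchanged.

Let $T=\bigoplus_{m\geq0}\H^0(X,\OO_X(m))$. After replacing $\OO_X(1)$ by a large power, $R=k\oplus T_{>0}$ is a homogeneous coordinate ring of $X$. We check that it is $F$-pure. A splitting of $X$ induces $\sigma\in\cC_1(T)$ with $\sigma(1)=1$, which preserves $T_{>0}$ and the finite \'etale $k$-algebra $K=T_0$. Since $K$ is a product of $F$-finite fields, every element of $\cC_1(K)$ has the form $x\mapsto\sigma(cx)$ with $c\in K$. Since $F_*K=F_*k\otimes_kK$, one such element extends a Frobenius splitting of $k$. For this $c$, the map $x\mapsto\sigma(cx)$ preserves $R$ and fixes $1$, as required.

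Write $R=S/I$ with $S=k[x_1,\ldots,x_n]$ standard graded, and let $W_j=\Ext^{n-j}_S(R,S(-n))$. Graded local duality says that $\Ext^{n-i}_S(N,S(-n))$ is the graded $k$-dual of $\H^i_\n(N)$ for every finitely generated graded module $N$ \cite[Theorem 3.6.19]{BH}. So Theorem \ref{ThmFormula} gives
\[
\lambda_{i,j}(X)=\dim_k\H^i_\n(W_j)_0 .
\]
For $j\leq d$, the module $W_j$ has finite length, because $X$ is Cohen--Macaulay and equidimensional. Hence $\lambda_{i,j}(X)=0$ for $i>0$, and $\lambda_{0,j}(X)=\dim_k\H^j_\n(R)_0$. This dimension is $0$ for $j=0$, it is $h^0-1$ for $j=1$, and it is $h^{j-1}$ for $j\geq2$.

The module $W_{d+1}$ is the canonical module of $R$. It has depth at least $2$, and its associated sheaf is $\omega_X$. Hence $\lambda_{i,d+1}(X)=0$ for $i\leq1$, while for $i\geq2$ Serre duality gives
\[
\lambda_{i,d+1}(X)=\dim_k\H^{i-1}(X,\omega_X)=h^{d+1-i}.
\]
Lastly, $W_j=0$ for $j>d+1$.
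\end{proof}

\begin{remark}\label{RemProjective}
The corresponding statement in \cite{DGN} has $h^j$ and $h^{d+2-j}$ in place of $h^{j-1}$ and $h^{d+1-j}$. The shift is needed. For $p\equiv1\pmod 4$, the Fermat quartic surface is globally $F$-split and has $h^2=1$, whereas $\lambda_{0,2}=0$ because its cone is a hypersurface.
\end{remark}

\begin{thebibliography}{DSMV26}

\bibitem[AE05]{AE}
I.~M. Aberbach and F.~Enescu.
The structure of $F$-pure rings.
\emph{Math. Z.}, 250:791--806, 2005.

\bibitem[BH93]{BH}
W.~Bruns and J.~Herzog.
\emph{Cohen--Macaulay rings}.
Cambridge University Press, 1993.

\bibitem[Bli01]{Bli}
M.~Blickle.
The intersection homology $D$-module in finite characteristic.
Ph.D. thesis, 2001, arXiv:math/0110244.

\bibitem[DGN21]{DGN}
A.~De Stefani, E.~Grifo, and L.~N\'u\~nez-Betancourt.
Local cohomology and Lyubeznik numbers of $F$-pure rings.
\emph{J. Algebra}, 571:316--338, 2021.
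Statements and numbering are quoted from arXiv:1710.00462.

\bibitem[DMV19]{DMV}
H.~Dao, L.~Ma, and M.~Varbaro.
Regularity, singularities and $h$-vector of graded algebras.
arXiv:1901.01116, 2019.

\bibitem[DSMV26]{DSMV}
A.~De Stefani, L.~Ma, and M.~Varbaro.
Herzog ideals and $F$-singularities.
arXiv:2601.06476, 2026.

\bibitem[Fed83]{Fed}
R.~Fedder.
$F$-purity and rational singularity.
\emph{Trans. Amer. Math. Soc.}, 278:461--480, 1983.

\bibitem[HS93]{HS}
C.~Huneke and R.~Y. Sharp.
Bass numbers of local cohomology modules.
\emph{Trans. Amer. Math. Soc.}, 339:765--779, 1993.

\bibitem[Kun69]{Kunz}
E.~Kunz.
Characterizations of regular local rings of characteristic $p$.
\emph{Amer. J. Math.}, 91:772--784, 1969.

\bibitem[Lyu93]{LyuD}
G.~Lyubeznik.
Finiteness properties of local cohomology modules (an application of $D$-modules to commutative algebra).
\emph{Invent. Math.}, 113:41--55, 1993.

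\bibitem[Lyu97]{LyuF}
G.~Lyubeznik.
$F$-modules: applications to local cohomology and $D$-modules in characteristic $p>0$.
\emph{J. Reine Angew. Math.}, 491:65--130, 1997.

\bibitem[Ma14]{Ma}
L.~Ma.
Finiteness properties of local cohomology for $F$-pure local rings.
\emph{Int. Math. Res. Not.}, 2014, arXiv:1204.1539.

\bibitem[Sch10]{Sch}
K.~Schwede.
Centers of $F$-purity.
\emph{Math. Z.}, 265:687--714, 2010.

\bibitem[Sha14]{Sha}
R.~Y. Sharp.
Graded annihilators and uniformly $F$-compatible ideals.
arXiv:1409.2319, 2014.

\bibitem[Yan01]{Yan}
K.~Yanagawa.
Bass numbers of local cohomology modules with supports in monomial ideals.
\emph{Math. Proc. Cambridge Philos. Soc.}, 131:45--60, 2001.

\bibitem[Zha11]{WZ}
W.~Zhang.
Lyubeznik numbers of projective schemes.
\emph{Adv. Math.}, 228:575--616, 2011.

\bibitem[Zha12]{YZ}
Y.~Zhang.
Graded $F$-modules and local cohomology.
\emph{Bull. Lond. Math. Soc.}, 44:758--762, 2012.

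\end{thebibliography}

\end{document}
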